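\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\ul}{\underline}
\newcommand*{\wto}{\xrightarrow{w}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\title{Necessary and sufficient conditions for approximating exit times of continuous Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kruse and Urusov gave a sufficient condition for coin tossing Markov chains to converge weakly to a one-dimensional continuous strong Markov process jointly with their exit times. We replace it by conditions that are necessary and sufficient, for every speed measure and every family of scale factors. For monotone schemes with convergent paths the criterion is explicit: it is a discrete version of Feller's test. The test remains sufficient for all other coin tossing schemes. It removes the upper bound near the boundary from the theorem of Kruse and Urusov and identifies the optimal lower bound. We also show that, for every driftless SDE satisfying the Engelbert--Schmidt conditions, the exit times of the Euler--Maruyama scheme converge whenever its paths do. The proof allows a linear drift and answers the question of Chigansky and Klebaner on the absorption time of the CEV diffusion.
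\end{abstract}

\section*{Introduction}
Let $Y$ be a \emph{general diffusion}, that is, a one-dimensional regular continuous strong Markov process. For this overview suppose that $Y$ is in natural scale on $[0,\infty)$, has speed measure $m$ and is absorbed at the accessible point $0$. We approximate $Y$ by a chain $X^h$ which, every $h$ units of time, moves from $x$ to $x\pm a_h(x)$ with equal probabilities. The hitting time $H_0$ of zero is discontinuous at absorbed paths, so convergence of the paths does not settle whether
\begin{equation}\label{eq:intro}
(H_0(X^h),X^h)\wto(H_0(Y),Y),\quad h\to0.
\end{equation}

Write $\varphi_h(x)$ for the mean time that $Y$ needs to go from $x$ to $x\pm a_h(x)$. The paths converge if $\varphi_h/h\to1$ locally uniformly in $(0,\infty)$; see \cite{AKU}. Kruse and Urusov \cite[Theorem~2.1]{KU} prove \eqref{eq:intro} under their Condition~(B), which adds the bounds
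\begin{equation}\label{eq:B}
(1+o(1))h\le\varphi_h\le Bh^\gamma\quad\text{for some }\gamma>1/2,
\end{equation}
uniformly on a set containing all points from which the boundary cannot be reached in one step. They also show that some assumption near the boundary is needed. We determine exactly what is needed.

Our first answer covers all scale factors. The convergence \eqref{eq:intro} holds if and only if $\varphi_h/h$ averages to one along the chain (Theorem~\ref{th:fixed}). It holds locally uniformly in the starting point if and only if $\varphi_h-h$ is, up to $o(h)$, the second difference of a uniformly small function (Theorem~\ref{th:uniform}).

Our second answer is explicit. Call the scheme \emph{monotone} if both maps $x\mapsto x\pm a_h(x)$ are nondecreasing, as they are for the EMCEL scheme of \cite{AKU}. Put $x_0=x$ and $x_{n+1}=x_n-a_h(x_n)$. A monotone scheme with convergent paths satisfies \eqref{eq:intro} if and only if
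$$
\lim_{x\searrow0}\ \limsup_{h\to0}\ h\sum_{n:\,x_n>0}\frac{x_n}{x_n-x_{n+1}}=0
$$
(Theorem~\ref{th:feller}). For $a_h=\sqrt h\,\eta$ this is a Riemann sum for Feller's integral $\int_0^xu\,\eta^{-2}(u)\,du$. Applied to a Lipschitz minorant of $a_h$, the test is sufficient without monotonicity. In particular, \eqref{eq:B} can be replaced by $\varphi_h\ge\kappa h$ with any $\kappa>0$, and no uniform lower bound of smaller order suffices.

There are two consequences for the CEV diffusion $dY_t=Y_t^p\,dW_t$. The absorption time of the weak Euler scheme converges for all $p<1$, including the range $p\in(-\frac12,0)$ missing from \cite[Corollary~5.1]{KU}. For the Euler--Maruyama scheme with Gaussian increments, $p\in[\frac12,1)$ and a linear drift, Chigansky and Klebaner \cite{CK} proved convergence of the hitting times of suitable levels $h^\beta$ and left the level $0$ open. We settle this question as a special case of Theorem~\ref{th:euler}, which requires no regularity of the diffusion coefficient.

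Several of our tools come from earlier work. The embedding of the chain into $Y$ is that of \cite{AKU,KU} and goes back to Skorokhod. The reduction to the time spent near the boundary is Ethier's \cite{Ethier}, and is also used in \cite{CK}. Condition~(E) below follows the perturbed test function method; see \cite{EK}. When the approximating processes are themselves diffusions, convergence of the paths is characterized through the speed measures in \cite{Stone,Criens}. Absorption times of chains with self-similar limits are treated in \cite{BK}, and rates for exit times of Euler schemes under regularity assumptions in \cite{BGG}. Tanaka \cite{Tanaka} uses logarithmic Lyapunov functions and discrete local time estimates to study Euler schemes near an interior zero of a power-like coefficient.

Section~\ref{sec:schemes} fixes the setting and Section~\ref{sec:main} states the main results, which are proved in Sections \ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:sharp} contains examples on sharpness. Section~\ref{sec:appl} deals with Euler schemes.

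\section{Approximation schemes}\label{sec:schemes}
Let $(Y,(P_y)_{y\in I})$ be a conservative general diffusion in natural scale on an interval $I\subseteq\R$ with interior $I^\circ=(l,r)$. Its speed measure $m$ on $I^\circ$ is normalized as in \cite[Section~VII.3]{RY}, so that $dY_t=\eta(Y_t)\,dW_t$ corresponds to $m(du)=2\eta^{-2}(u)\,du$. A boundary point is accessible if and only if it belongs to $I$, and we then assume that it is absorbing. By Feller's test, $l\in I$ if and only if $l>-\infty$ and $\int_{(l,c)}(u-l)\,m(du)<\infty$ for $c\in I^\circ$.

For a continuous path $\omega$ let $H_b(\omega)=\inf\{t\ge0:\omega_t=b\}$, $H_{\alpha,\beta}=H_\alpha\wedge H_\beta$ and
$$
Z(\omega)=(H_l(\omega),H_r(\omega),\omega)\in[0,\infty]^2\times C([0,\infty),\R).
$$
Here $[0,\infty]$ has its usual compact topology, and paths converge locally uniformly. For $b\in I^\circ$ and $y\in I$, the functional $H_b$ is $P_y$-a.s.\ continuous; see \cite[Remark~2.4]{KU}.

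Fix a convex function $q$ with $q''=m$ on $I^\circ$. By Feller's test it extends to a finite continuous function on $I$. For $\alpha<\beta$ in $I$,
\begin{equation}\label{eq:mean}
E_x[H_{\alpha,\beta}(Y)]=\ell(x)-q(x),\quad x\in[\alpha,\beta],
\end{equation}
where $\ell$ is the affine function agreeing with $q$ at $\alpha$ and $\beta$. Hence $q(Y_t)-t$, stopped at $H_{\alpha,\beta}(Y)$, is a martingale.

A \emph{scale factor} is a Borel function $a_h\colon I\to[0,\infty)$ with $x\pm a_h(x)\in I$ for all $x\in I$. In particular, it vanishes at accessible boundary points. Given scale factors $(a_h)_{h\in(0,1)}$ and independent fair signs $\xi_k$, let
$$
X_0=y,\qquad X_{k+1}=X_k+a_h(X_k)\xi_{k+1}.
$$
We denote by $X^{h,y}$ the linear interpolation of the points $(kh,X_k)$ and put
$$
N_{\alpha,\beta}=N^{h,y}_{\alpha,\beta}=\inf\{k\ge0:X_k\notin(\alpha,\beta)\}.
$$
Each $X_k$ takes finitely many values. We further write
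\begin{gather*}
L_hf(x)=\tfrac12f(x+a_h(x))+\tfrac12f(x-a_h(x))-f(x),\\
\Lambda_x(u)=(a_h(x)-|u-x|)^+,\qquad
\varphi_h(x)=L_hq(x)=\frac12\int\Lambda_x(u)\,m(du).
\end{gather*}

\paragraph{Condition (A)}
For every compact $K\subset I^\circ$ we have $\sup_K|\varphi_h-h|=o(h)$ as $h\to0$.

\medskip
By \cite[Theorem~1.1]{AKU}, Condition~(A) implies $X^{h,y}\wto Y$ for all $y\in I^\circ$. Here and below the limit is taken under $P_y$.

\begin{ex}[EMCEL scheme]\label{ex:emcel}
Let $\widehat a_h(x)$ be the supremum of all $a\ge0$ with $x\pm a\in I$ and $\frac12\int(a-|u-x|)^+\,m(du)\le h$. This is a scale factor, and it tends to zero locally uniformly. It satisfies $\varphi_h(x)\le h$, with equality if $x\pm\widehat a_h(x)\in I^\circ$. It is also $1$-Lipschitz, which is equivalent to monotonicity of the scheme. See \cite{AKLU} for these facts.
\end{ex}

\section{Main results}\label{sec:main}
The first theorem characterizes the conclusion of \cite[Theorem~2.1]{KU}, separately for each starting point. For $\alpha<\beta$ in $I$ and $T<\infty$ set
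$$
\Delta^{h,y}_{\alpha,\beta}(T)=\max_{k\le N_{\alpha,\beta},\ kh\le T}\Big|\sum_{j<k}\varphi_h(X_j)-kh\Big|.
$$

\begin{theo}\label{th:fixed}
Let the scale factors be arbitrary and let $y\in I^\circ$. Then $Z(X^{h,y})\wto Z(Y)$ as $h\to0$ if and only if $\Delta^{h,y}_{\alpha,\beta}(T)\to0$ in probability for all $\alpha<\beta$ in $I$ and all $T<\infty$.
\end{theo}

For a fixed starting point, the values of $a_h$ at points that the chain never visits are irrelevant. If the starting point may vary, the criterion becomes analytic.

\paragraph{Condition (E)}
For all $\alpha<\beta$ in $I$ there are functions $w_h\colon I\to\R$ such that, as $h\to0$,
$$
\sup_I|w_h|\to0\qquad\text{and}\qquad\sup_{(\alpha,\beta)}|\varphi_h-h-L_hw_h|=o(h).
$$

\begin{theo}\label{th:uniform}
For arbitrary scale factors the following are equivalent.
\begin{enumerate}[(a)]
\item $Z(X^{h_n,y_n})\wto Z(Y)$ whenever $h_n\to0$ and $y_n\to y$ in $I$.
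\item For all $\alpha<\beta$ in $I$ we have $hE[N^{h,x}_{\alpha,\beta}]\to E_x[H_{\alpha,\beta}(Y)]$, uniformly in $x\in[\alpha,\beta]$.
\item Condition~(E) holds.
\end{enumerate}
\end{theo}

We turn to the explicit test. The largest $1$-Lipschitz minorant of $a_h$,
$$
\ul a_h(x)=\inf_{u\in I}\,\big(a_h(u)+|x-u|\big),
$$
is again a scale factor. If $l\in I$ and $x\in I^\circ$, define
\begin{equation}\label{eq:S}
x_0=x,\qquad x_{n+1}=x_n-\ul a_h(x_n),\qquad
S^l_h(x)=h\sum_{n:\,x_n>l}\frac{x_n-l}{\ul a_h(x_n)},
\end{equation}
where a term with zero denominator is infinite. If $r\in I$, define $S^r_h(x)$ symmetrically.

\paragraph{Condition (F)}
For each accessible boundary point $b\in\{l,r\}$,
$$
\lim_{x\to b}\ \limsup_{h\to0}S^b_h(x)=0.
$$

\begin{theo}[Discrete Feller test]\label{th:feller}
Let $y\in I^\circ$ and assume that $X^{h,y}\wto Y$.
\begin{enumerate}[(i)]
\item Condition~(F) implies $Z(X^{h,y})\wto Z(Y)$. Conditions (A) and~(F) together imply all statements of Theorem~\ref{th:uniform}.
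\item Suppose that each accessible boundary point has a neighborhood in $I$ on which $a_h$ is $1$-Lipschitz for all small $h$. If $H_l(X^{h,y})\wto H_l(Y)$ and $H_r(X^{h,y})\wto H_r(Y)$, then Condition~(F) holds.
\end{enumerate}
\end{theo}

\begin{corollary}\label{cor:mu}
Assume Condition~(A). Suppose that for each accessible boundary point $b$ there are a neighborhood $U$ of $b$ and a measure $\mu$ on $I^\circ$ with $\int_U|u-b|\,\mu(du)<\infty$ such that, for all small $h$,
\begin{equation}\label{eq:mu}
\frac12\int\Lambda_x(u)\,\mu(du)\ge h\quad\text{for all }x\in U\text{ with }x\pm a_h(x)\in I^\circ.
\end{equation}
Then Condition~(F) and all statements of Theorem~\ref{th:uniform} hold. In particular, it suffices that $\varphi_h(x)\ge\kappa h$ at these points for some $\kappa>0$.
\end{corollary}

\begin{remark}
Condition~(B) of \cite{KU} implies Condition~(A) and the last bound with $\kappa=1/2$. Thus Corollary~\ref{cor:mu} contains \cite[Theorem~2.1]{KU}. It needs no upper bound near the boundary, and $\mu$ need not be comparable to~$m$. For non-monotone schemes Condition~(F) is not necessary (Example~\ref{ex:lip}), and our exact criteria are Theorems \ref{th:fixed} and~\ref{th:uniform}.
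\end{remark}

\section{Proofs of Theorems \ref{th:fixed} and \ref{th:uniform}}\label{sec:proof1}
We begin with two lemmas.

\begin{lemma}\label{lem:cont}
The law of $Z(Y)$ under $P_y$ is weakly continuous in $y\in I$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $y_n\to y$ with $y_n>y$. For every small $\delta>0$ we have $P_{y_n}[H_y<H_{y+\delta}]\to1$ and, by \eqref{eq:mean}, $E_{y_n}[H_{y,y+\delta}]\to0$. So, with probability tending to one, $Y$ reaches $y$ after an initial piece whose duration and diameter tend to zero in probability. The remaining path has law $P_y$ by the strong Markov property. Removing the initial piece lowers $H_l$ and $H_r$ by its duration. The claim follows.
\end{proof}

\begin{lemma}\label{lem:cob}
Let $N$ be a bounded stopping time of the chain, and let $w\colon I\to\R$ satisfy $|w(X_k)|\le\delta$ for $k\le N$. Put $v=E\sum_{j<N}|L_hw(X_j)|$. Then
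$$
E\Big[\max_{k\le N}\Big|\sum_{j<k}L_hw(X_j)\Big|^2\Big]\le16\delta^2+16\delta v.
$$
\end{lemma}

\begin{proof}
The process $M_k=w(X_k)-w(X_0)-\sum_{j<k}L_hw(X_j)$ is a martingale. The conditional variance of $M_{k+1}-M_k$ is at most
$$
E[(w(X_{k+1})-w(X_k))^2\mid X_k]=\big(L_h(w^2)-2wL_hw\big)(X_k).
$$
Summing gives $E[M_N^2]\le\delta^2+2\delta v$. The squared maximum in the statement is at most $8\delta^2+2\max_{k\le N}M_k^2$, so Doob's inequality finishes the proof.
\end{proof}

The next result contains the sufficiency part of Theorem~\ref{th:fixed}.

\begin{propo}\label{prop:suff}
Let $h_n\to0$ and $y_n\to y$ in $I$. If $\Delta^{h_n,y_n}_{\alpha,\beta}(T)\to0$ in probability for all $\alpha<\beta$ in $I$ and all $T$, then $Z(X^{h_n,y_n})\wto Z(Y)$.
\end{propo}

\begin{proof}
Write $h=h_n$ and work under $P_{y_n}$. Let $\tau_0=0$ and
$$
\tau_{k+1}=\inf\{t\ge\tau_k:|Y_t-Y_{\tau_k}|\ge a_h(Y_{\tau_k})\}.
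$$
We may take $X_k=Y_{\tau_k}$. Given the past up to $\tau_k$, the increment $\tau_{k+1}-\tau_k$ has mean $\varphi_h(X_k)$ and second moment at most $4\varphi_h(X_k)^2$. Indeed, the exit time $\tau$ from an interval satisfies $E_x[\tau^2]=2E_x\int_0^\tau E_{Y_t}[\tau]\,dt$, and the nonnegative concave function $z\mapsto E_z[\tau]$ is at most twice its value at the midpoint.

Fix $T$ and $\eps>0$. Choose $\alpha<\beta$ in $I$, with $\alpha=l$ if $l\in I$ and $\beta=r$ if $r\in I$, such that
$$
G=\big\{Y_t\in(\alpha,\beta)\cup\{l,r\}\text{ for all }t\le T+3\big\}
$$
satisfies $P_y[G]>1-\eps$. This event is open in $C([0,\infty),I)$, so $P_{y_n}[G]>1-\eps$ for large $n$ by Lemma~\ref{lem:cont}.

Put $N=N_{\alpha,\beta}$, $K=\lceil(T+1)/h\rceil$ and $\Delta=\Delta^{h,y_n}_{\alpha,\beta}(T+2)$. At time $N\wedge K$, the predictable quadratic variation of the martingale $\tau_k-\sum_{j<k}\varphi_h(X_j)$ is at most $4(h+2\Delta)(T+2+\Delta)$, which tends to zero in probability. Lenglart's inequality \cite[Lemma~I.3.30]{JS} therefore gives
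$$
e_n:=\max_{k\le N\wedge K}|\tau_k-kh|\to0\quad\text{in probability}.
$$

Consider the event $G\cap\{e_n\le1\}$. If $N\le K$, then $\tau_N\le T+3$, so $X_N\in\{l,r\}$. In this case $X^{h,y_n}$ and $Y$ are absorbed at the same point, at the times $Nh$ and $\tau_N$ respectively. If $N>K$, neither process is absorbed before time $T$. In both cases
$$
|H_b(X^{h,y_n})\wedge T-H_b(Y)\wedge T|\le e_n,\quad b\in\{l,r\}.
$$
Moreover, for every $k\le K$ we have $X_k=Y_s$ for some $s$ with $|s-kh|\le e_n$: take $s=\tau_k$ if $k\le N$, and $s=\tau_N\vee kh$ otherwise. Hence $\sup_{t\le T}|X^{h,y_n}_t-Y_t|$ is bounded by the modulus of continuity of $Y$ on $[0,T+3]$ at $e_n+h$. This tends to zero in probability, because the laws $P_{y_n}$ are tight.

As $T$ and $\eps$ are arbitrary, the distance between $Z(X^{h,y_n})$ and $Z(Y)$ tends to zero in $P_{y_n}$-probability. Lemma~\ref{lem:cont} completes the proof.
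\end{proof}

For the converse statements, note that $H_{\alpha,\beta}(X^{h,y})\le hN_{\alpha,\beta}\le H_{\alpha,\beta}(X^{h,y})+h$ when $y\in[\alpha,\beta]$. Hitting times of interior points are a.s.\ continuous. Thus, for starting points in $[\alpha,\beta]$, the convergence $Z(X^{h_n,y_n})\wto Z(Y)$ implies
\begin{equation}\label{eq:exit}
(h_nN_{\alpha,\beta},X^{h_n,y_n})\wto(H_{\alpha,\beta}(Y),Y).
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{th:fixed}]
Fix $T$ and $\alpha<\beta$ in $I$. We may assume $y\in(\alpha,\beta)$. Choose $\theta>0$ such that $J=I\cap[\alpha-\theta,\beta+\theta]$ is compact, and let $\nu=\inf\{k:a_h(X_k)>\theta\}$. Convergence of the paths gives $h\nu\to\infty$ in probability, whatever the choice of $\theta$.

Let $\delta\in(0,1)$. By mollifying a polygonal interpolation of $q$, we obtain a convex $f\in C^2(\R)$ such that $g=q-f$ satisfies $|g|\le\delta$ on $J$. By convexity $|L_hg|\le L_h(q+f)$. The oscillation of $q+f$ on $J$ is bounded by a constant $C$ that does not depend on $\delta$. Lemma~\ref{lem:cob} with $N=N_{\alpha,\beta}\wedge\nu\wedge\lfloor T/h\rfloor$ yields
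\begin{equation}\label{eq:disc}
E\Big[\max_{k\le N}\Big|\sum_{j<k}(\varphi_h-L_hf)(X_j)\Big|^2\Big]\le16\delta^2+16C\delta.
\end{equation}

Now put $D_t=t-\frac12\int_0^tf''(Y_s)\,d\langle Y\rangle_s$ and $H=H_{\alpha,\beta}(Y)\wedge T$. On $[0,H]$, the process $M=g(Y)-g(y)-D$ is a continuous martingale, and the expected total variation of $D$ is at most $C$. It\^o's formula for the square of the semimartingale $g(Y)$ gives $E_y\langle M\rangle_H\le\delta^2+2C\delta$. As in Lemma~\ref{lem:cob},
\begin{equation}\label{eq:cont}
E_y\Big[\sup_{t\le H}D_t^2\Big]\le16\delta^2+16C\delta.
\end{equation}

Weakly convergent martingales with uniformly bounded jumps converge jointly with their quadratic variations \cite[Theorem~VI.6.26 and Corollary~VI.6.29]{JS}. We apply this to $t\mapsto X_{\lfloor t/h\rfloor\wedge\nu}$. Since $L_hf=\frac12f''a_h^2+o(a_h^2)$ locally uniformly as $a_h\to0$, the processes $\sum_{j<\lfloor t/h\rfloor}L_hf(X_j)$ converge weakly to $t-D_t$, jointly with $X^{h,y}$. All limits are measurable functions of $Y$, so this convergence also holds jointly with \eqref{eq:exit}. Hence
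$$
\max_{k\le N_{\alpha,\beta},\ kh\le T}\Big|\sum_{j<k}L_hf(X_j)-kh\Big|\wto\sup_{t\le H}|D_t|.
$$
Together with \eqref{eq:disc} and \eqref{eq:cont}, this shows that
$$
\limsup_{h\to0}P\big[\Delta^{h,y}_{\alpha,\beta}(T)>2\eps\big]\le32(\delta^2+C\delta)/\eps^2
$$
for every $\eps>0$. It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Fix $\alpha<\beta$ in $I$ and put $v_h(x)=hE[N^{h,x}_{\alpha,\beta}]$ for $x\in I$.

(a)$\Rightarrow$(b). By \eqref{eq:mean} there is $t$ with $P_x[H_{\alpha,\beta}(Y)\ge t]\le1/4$ for all $x\in[\alpha,\beta]$. By \eqref{eq:exit} and compactness, $\sup_xP[hN^{h,x}_{\alpha,\beta}\ge t]\le1/2$ for small $h$. The Markov property then gives geometric tails, uniformly in $x$ and small $h$. So \eqref{eq:exit} implies $v_{h_n}(y_n)\to E_y[H_{\alpha,\beta}(Y)]$ whenever $h_n\to0$ and $y_n\to y$ in $[\alpha,\beta]$. This is~(b).

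(b)$\Rightarrow$(c). We first show that $\theta_h=\sup_{[\alpha,\beta]}a_h\to0$. Otherwise $a_{h_n}(y_n)\ge2\delta>0$ for some $h_n\to0$ and $y_n\to y$. Then $[y-\delta,y+\delta]\subset I^\circ$, and for large $n$ the chain started at $y_n$ leaves this interval in one step. This contradicts (b) for that interval.

For small $h$ let $w_h=v_h-\ell+q$ on $I\cap[\alpha-\theta_h,\beta+\theta_h]$ and $w_h=0$ elsewhere. On $[\alpha,\beta]$, these functions tend to zero uniformly by (b) and \eqref{eq:mean}. The same holds outside $[\alpha,\beta]$, because $v_h=0$ there and $q-\ell$ is continuous and vanishes at $\alpha$ and $\beta$. On $(\alpha,\beta)$ we have $L_hv_h=-h$, and therefore $L_hw_h=\varphi_h-h$.

(c)$\Rightarrow$(a). Let $\delta_h=\sup|w_h|$ and $N=N_{\alpha,\beta}\wedge\lfloor T/h\rfloor$. Since $\varphi_h\ge0$, for small $h$ we have $L_hw_h\ge-2h$ on $(\alpha,\beta)$, and so $|L_hw_h|\le L_hw_h+4h$ there. Consequently $E\sum_{j<N}|L_hw_h(X_j)|\le2\delta_h+4T$. By Lemma~\ref{lem:cob} and Condition~(E), $\Delta^{h,y}_{\alpha,\beta}(T)\to0$ in $L^2$, uniformly in $y$. Now apply Proposition~\ref{prop:suff}.
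\end{proof}

\section{Proof of Theorem \ref{th:feller}}\label{sec:proof2}
We start with a version of Ethier's reduction \cite{Ethier}. It does not require $Y$ to be in natural scale.

\begin{lemma}\label{lem:red}
Let $X^h$ be continuous processes starting at $y\in I^\circ$ with $X^h\wto Y$. The following are equivalent.
\begin{enumerate}[(1)]
\item $Z(X^h)\wto Z(Y)$.
\item $H_l(X^h)\wto H_l(Y)$ and $H_r(X^h)\wto H_r(Y)$.
\item For each accessible boundary point $b$ and all $\eps,T>0$,
\begin{equation}\label{eq:red}
\lim_{x\to b}\ \limsup_{h\to0}P\big[H_x(X^h)\le T,\ H_b(X^h)\ge H_x(X^h)+\eps\big]=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Hitting times are lower semicontinuous, so every weak limit point $(R_l,R_r,Y)$ of $Z(X^h)$ satisfies $R_b\ge H_b(Y)$. Under (2) both sides have the same law and hence coincide. This gives (1).

For $l<x<y<x'<r$ we have $(H_x(X^h),H_{x'}(X^h),X^h)\wto(H_x(Y),H_{x'}(Y),Y)$, and the right-hand side tends to $Z(Y)$ a.s.\ as $x\searrow l$ and $x'\nearrow r$. By the portmanteau theorem, (1) implies (3), and \eqref{eq:red} always holds at an inaccessible boundary. Finally, (3) implies (1) by the approximation theorem \cite[Theorem~3.2]{Bil}.
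\end{proof}

The two boundaries are treated alike. For the rest of this section we assume $l=0\in I$ and write $S_h=S^l_h$. For $u>0$ we have $L_h(\,\cdot\wedge u)(z)=-\frac12\Lambda_z(u)$. Thus every a.s.\ finite stopping time $N$ satisfies
\begin{equation}\label{eq:tanaka}
\frac12E\sum_{k<N}\Lambda_{X_k}(u)=X_0\wedge u-E[X_N\wedge u]\le u.
\end{equation}
As $\Lambda_z$ vanishes outside $(0,2z)$, integration against $m$ gives
\begin{equation}\label{eq:phi}
E\sum_{k\ge0}\varphi_h(X_k)1_{\{X_k\le x\}}\le\int_{(0,2x)}u\,m(du).
\end{equation}
This is why no upper bound on $\varphi_h$ is needed near the boundary. The main step is the following two-sided estimate.

\begin{propo}\label{prop:two}
Let $x\in I^\circ$.
\begin{enumerate}[(i)]
\item For every scale factor and every starting point,
$$
hE\big[\#\{k\ge0:X_k\in(0,x]\}\big]\le10\,S_h(x).
$$
\item If $2x\in I^\circ$ and $a_h$ is $1$-Lipschitz on $[0,2x]$, then $hE[N^{h,x}_{0,2x}]\ge S_h(x)/9$.
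\end{enumerate}
\end{propo}

\begin{proof}
Let $(x_n)$ be as in \eqref{eq:S}, and put $s_n=\ul a_h(x_n)=x_n-x_{n+1}\le x_n$.

(i) We may assume $S_h(x)<\infty$. Every term $x_n/s_n$ is at least one, so there is a first index $M$ with $x_M=0$. Put $u_n=x_n+s_n/4$ and
$$
V(z)=2\cdot1_{\{z>0\}}+8\sum_{n=1}^{M-1}\frac{z\wedge u_n}{s_n}.
$$
Each summand is concave on $[0,\infty)$, and $0\le V\le10S_h(x)/h$ because $u_n\le5x_n/4$.

The maps $z\mapsto z\pm\ul a_h(z)$ are nondecreasing, and $a_h\ge\ul a_h$. For $z\in(x_n,x_{n-1}]$ with $1\le n\le M$, it follows that
$$
z-a_h(z)\le x_n\qquad\text{and}\qquad z+a_h(z)\ge x_n+s_n.
$$
If $n<M$, then $\Lambda_z(u_n)\ge s_n/4$, so the $n$th summand contributes at most $-1$ to $L_hV(z)$. If $n=M$, then $z-a_h(z)=0$, so the indicator contributes $-1$. Hence $L_hV\le-1_{(0,x]}$ on $I$. Summing along the chain proves~(i).

(ii) We have $\ul a_h=a_h$ on $[0,x]$, since $|u-z|\ge z\ge a_h(z)$ for $z\le x$ and $u>2x$. Write $N=N^{h,x}_{0,2x}$ and assume $E[N]<\infty$. Then $s_n>0$ whenever $x_n>0$, for otherwise the chain would get stuck at $x_n$ with positive probability.

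Among the indices with $x_n>0$, call $n$ \emph{marked} if $n=0$ or $s_n\le\frac32s_{n-1}$. An unmarked index satisfies $x_n/s_n\le\frac23x_{n-1}/s_{n-1}$. Therefore
\begin{equation}\label{eq:marked}
\sum_{n\text{ marked}}\frac{x_n}{s_n}\ge\frac{S_h(x)}{3h}.
\end{equation}

We claim that, for $z\in(0,2x)$, at most three marked indices satisfy $\Lambda_z(x_n)>0$. If $x_n\le z$, then $x_{n+1}\le z-a_h(z)$. So the interval $(z-a_h(z),z]$ contains at most one point of the sequence. Next suppose that $z<x_n<x_{n-1}<x_{n-2}<z+a_h(z)$. Monotonicity gives $x_n+s_n\ge z+a_h(z)>x_{n-2}$, and the Lipschitz property gives $s_{n-1}\le2s_{n-2}$. Hence
$$
s_n>s_{n-1}+s_{n-2}\ge\tfrac32s_{n-1},
$$
and $n$ is unmarked. So only the two largest points of the sequence in $(z,z+a_h(z))$ can have marked indices, which proves the claim.

The Lipschitz property also gives $\Lambda_z(x_n)\le s_n$. Thus $\sum_{n\text{ marked}}\Lambda_z(x_n)/s_n\le3$. The chain is a nonnegative martingale, so $P[X_N\ge2x]\le1/2$, and \eqref{eq:tanaka} yields
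\begin{equation}\label{eq:lower}
E\sum_{k<N}\Lambda_{X_k}(u)\ge u,\quad u\in(0,x].
\end{equation}
We conclude that $3E[N]\ge\sum_{n\text{ marked}}x_n/s_n$. Now use \eqref{eq:marked}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:feller}]
(i) Let $0<x<x'<y$. On the event in \eqref{eq:red}, after entering $[0,x]$ the chain either exceeds $x'$ or visits $(0,x']$ at least $(\eps-h)/h$ times. By the maximal inequality and Proposition~\ref{prop:two}(i), the event has probability at most
$$
\frac x{x'}+\frac{10S_h(x')}{\eps-h}.
$$
Let $h\to0$, then $x\to0$, then $x'\to0$. Lemma~\ref{lem:red} gives the first assertion.

Now assume Condition~(A) as well, and bound $\Delta^{h,z}_{\alpha,\beta}(T)$ by the sum of $|\varphi_h(X_j)-h|$ over $j<N_{\alpha,\beta}\wedge\lfloor T/h\rfloor$. By \eqref{eq:phi} and Proposition~\ref{prop:two}(i), the terms with $X_j\in(0,x]$ contribute at most $10S_h(x)+\int_{(0,2x)}u\,m(du)$ in expectation. The analogous bound holds near $r$ if $r\in I$. In the remaining terms $X_j$ lies in a fixed compact subset of $I^\circ$, so their sum is $o(1)$. Letting $h\to0$ and then shrinking the boundary layers gives $\sup_zE[\Delta^{h,z}_{\alpha,\beta}(T)]\to0$. Hence Proposition~\ref{prop:suff} applies.

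(ii) By Lemma~\ref{lem:red} we have \eqref{eq:red}. Choose $c\in(0,y)$ such that $a_h$ is $1$-Lipschitz on $[0,c]$ for small $h$, and $T$ such that $p_0=P_y[H_0(Y)<T]>0$. For $\eps>0$ and $x<c/3$ put
$$
\theta_h(x)=\sup_{z\in(0,2x)}P\big[hN^{h,z}_{0,2x}>\eps\big].
$$
Run two chains from $z<2x$ and $z'\in[2x,3x]$ with the same signs. They stay ordered until the upper one exceeds $c$, which happens with probability at most $3x/c$. Hence
$$
P[H_0(X^{h,z'})>\eps]\ge\theta_h(x)-3x/c.
$$
Since the paths converge, the largest step before time $T+1$ tends to zero in probability. So, with probability at least $p_0-o(1)$, we have $H_{3x}(X^{h,y})\le T$ and the chain enters $[0,3x]$ at a point of $[2x,3x]$. By the Markov property and \eqref{eq:red}, $\limsup_{h\to0}\theta_h(x)\to0$ as $x\to0$.

In particular, for every small $x$ we have $\theta_h(x)\le1/2$ for all small $h$. Iterating gives $hE[N^{h,x}_{0,2x}]\le2\eps$, and Proposition~\ref{prop:two}(ii) gives $S_h(x)\le18\eps$. This proves Condition~(F).
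\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
Take $x$ so small that $(0,8x]\subset U\cap I^\circ$. Let $z\in(0,2x)$ satisfy $\ul a_h(z)<z$. Choose $z_j$ such that the numbers $c_j=a_h(z_j)+|z-z_j|$ are smaller than $z$ and tend to $\ul a_h(z)$. Then $z_j\pm a_h(z_j)\in(0,2z)$, so \eqref{eq:mu} holds at $z_j$. Moreover,
$$
\Lambda_{z_j}(u)\le(c_j-|u-z|)^+\le u1_{(0,4x)}(u).
$$
By dominated convergence, $\frac12\int(\ul a_h(z)-|u-z|)^+\,\mu(du)\ge h$.

Consider the chain with scale factor $\ul a_h$. From a point $z>0$ with $\ul a_h(z)=z$ it jumps to $0$ with probability $1/2$, so it visits such points at most twice on average. Integrating \eqref{eq:tanaka} against $\mu$, we get $hE[N_{0,2x}]\le2h+\int_{(0,4x)}u\,\mu(du)$ for this chain. Proposition~\ref{prop:two}(ii) gives
$$
S_h(x)\le18h+9\int_{(0,4x)}u\,\mu(du).
$$
Thus Condition~(F) holds and Theorem~\ref{th:feller}(i) applies. For the last assertion take $\mu=m/\kappa$.
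\end{proof}

\section{The assumptions cannot be relaxed}\label{sec:sharp}
Throughout this section $I=[0,\infty)$.

\begin{ex}[The lower bound $\kappa h$ is optimal]\label{ex:kappa}
Let $Y$ be any diffusion on $I$ as in Section~\ref{sec:schemes}, and let $\kappa_h\in(0,1]$ satisfy $\liminf_{h\to0}\kappa_h=0$. Choose $\eps_h\to0$ so slowly that
$$
\limsup_{h\to0}\ \kappa_h^{-1}\int_{(0,\eps_h)}u\,m(du)\ge1.
$$
Let $m_h$ equal $m/\kappa_h$ on $(0,\eps_h)$ and $m$ elsewhere. Take for $a_h$ the EMCEL scale factor of $m_h$. By Example~\ref{ex:emcel}, the scheme is monotone and satisfies Condition~(A), and $\kappa_hh\le\varphi_h(x)\le h$ whenever $a_h(x)<x$.

Inequality \eqref{eq:lower} holds as soon as $N^{h,x}_{0,2x}$ is a.s.\ finite. Integrating it against $m_h$ and using Proposition~\ref{prop:two}(i), we obtain
$$
10S_h(2x)\ge hE[N^{h,x}_{0,2x}]\ge\frac12\int_{(0,x]}u\,m_h(du).
$$
Hence Condition~(F) fails. By Theorem~\ref{th:feller}(ii), there is no $y>0$ with $H_0(X^{h,y})\wto H_0(Y)$.
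\end{ex}

\begin{ex}[The Lipschitz constant $1$ is optimal]\label{ex:lip}
Let $Y$ be Brownian motion absorbed at $0$, so that $\varphi_h=a_h^2$. Fix $\lambda>1$, put $z=2\sqrt h$ and let
$$
a_h(x)=\min\big\{x,\ \sqrt h,\ h^{3/2}+\lambda|x-z|\big\}.
$$
These scale factors are $\lambda$-Lipschitz and satisfy Condition~(A). If $x>z$ and $S_h(x)<\infty$, the first point $x_n<z$ in \eqref{eq:S} satisfies $x_n\ge z-h^{3/2}$, and so $\ul a_h(x_n)\le2h^{3/2}$. Thus $S_h(x)\ge1/2$, and Condition~(F) fails.

The exit times nevertheless converge. Choose $\theta\in(0,1)$ with $(\lambda+1)^\theta+(\lambda-1)^\theta>2$. Put $t=|x-z|/\sqrt h$, $f(x)=(t\wedge2)^\theta$ and $R=\{x:h+\lambda t<1\}$. A step from $R$ changes $t$ into $(\lambda\pm1)t+h\le2$. Distinguishing the cases $t\le h/2$ and $t>h/2$, we find $L_hf\ge ch^\theta$ on $R$, with $c>0$ independent of $h$.

We have $L_hf\ge-2$ everywhere, and $L_hf=0$ outside $(0,5\sqrt h]$. On average the chain visits $(0,\sqrt h]$ at most twice and, by \eqref{eq:phi}, the set $(\sqrt h,5\sqrt h]\setminus R$ at most $100$ times. As $0\le f\le2$, the expected number of visits to $R$ is $O(h^{-\theta})$. Now $0\le\varphi_h\le h$, and $\varphi_h=h$ on $(\sqrt h,\infty)\setminus R$. Therefore $E[\Delta^{h,y}_{\alpha,\beta}(T)]=O(h^{1-\theta})$, and Theorem~\ref{th:fixed} gives $Z(X^{h,y})\wto Z(Y)$.
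\end{ex}

\section{Applications}\label{sec:appl}
\subsection{The weak Euler scheme}
Let $\eta\colon(0,\infty)\to(0,\infty)$ be continuous with $\int_0^1u\,\eta^{-2}(u)\,du<\infty$, and let $Y$ solve $dY_t=\eta(Y_t)\,dW_t$ with absorption at $0$. We use the truncated weak Euler scale factors $a_h(x)=\min\{x,\sqrt h\,\eta(x)\}$. They satisfy Condition~(A) because $\eta$ is continuous.

\begin{corollary}\label{cor:weak}
If $\eta$ is monotone near $0$, then $(H_0(X^{h,y}),X^{h,y})\wto(H_0(Y),Y)$ for all $y>0$. This covers $\eta(x)=x^p$ for every $p<1$.
\end{corollary}

\begin{proof}
Let $x$ be small and $a_h(x)<x$. On one half of the support of $\Lambda_x$ we have $\eta\le\eta(x)$. Hence $\varphi_h(x)\ge a_h(x)^2/(2\eta^2(x))=h/2$, and Corollary~\ref{cor:mu} applies.
\end{proof}

\begin{ex}\label{ex:weak}
Smoothness and boundedness of $\eta$ on $(0,\infty)$ cannot replace monotonicity. We construct $\eta\le1$ recursively, starting with $\eta=1$ on $[1/2,\infty)$. Suppose that $\eta$ is defined on $[2^{-n},\infty)$, and put $h_n=4^{-n-2}$ and $K=n/h_n$.

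Within $K$ steps, the chain started at $1$ can first go below $2^{-n}$ at only finitely many points $z$, all in $(2^{-n-1},2^{-n})$. Choose $\delta\in(0,1)$ such that all points $z+j\delta\sqrt{h_n}$ with integer $|j|\le K$ lie in this interval. Extend $\eta$ smoothly to the interval, with values in $[\delta,1]$, so that $\eta=\delta$ at these points, $\eta=1$ near the endpoints, and the integral of $\eta^{-2}-1$ over the interval is at most $2^{-n}$.

Then $H_0(Y)<\infty$ a.s., whereas $H_0(X^{h_n,1})>n$ for every $n$.
\end{ex}

\subsection{The Euler--Maruyama scheme}
With Gaussian increments the failure in Example~\ref{ex:weak} cannot occur. In this subsection we allow a drift. Let $b,\eta\colon I^\circ\to\R$ be Borel functions such that $\eta$ has no zeros and $(1+|b|)\eta^{-2}$ is locally integrable. Let $Y$ be the weak solution of
$$
dY_t=b(Y_t)\,dt+\eta(Y_t)\,dW_t,\qquad Y_0=y\in I^\circ,
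$$
stopped at the boundary; see \cite[Section~5.5]{KS}. With independent standard normal variables $\zeta_k$, set
$$
X_0=y,\qquad X_{k+1}=X_k+hb(X_k)+\sqrt h\,\eta(X_k)\zeta_{k+1}
$$
as long as $X_k\in I^\circ$. Let $X^h$ be the linear interpolation, stopped when it hits $l$ or $r$.

\begin{theo}\label{th:euler}
Suppose that each accessible boundary point $v$ is finite, that $|u-v|\,\eta^{-2}(u)$ is integrable near $v$, and that $b(u)=O(|u-v|)$ as $u\to v$. Then $X^h\wto Y$ implies $Z(X^h)\wto Z(Y)$.
\end{theo}

For $b=0$ the assumptions on the boundary hold automatically, by Feller's test. The proof uses a Lyapunov function like that of Proposition~\ref{prop:two}(i), with an extra logarithmic term that accounts for the irregularity of $\eta$.

\begin{lemma}\label{lem:euler}
Let $l=0$, $c\in I^\circ$ and $|b(x)|\le Bx$ on $D=(0,c)$. Suppose that $Q=h/2+\int_0^cu\,\eta^{-2}(u)\,du$ is finite and that $e^5BQ\le1/2$. Then the chain started at $x\in D$ satisfies
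$$
hE[N_{0,c}]\le6e^5Q+12h+2h\log^+\frac{c^2}{h\eta^2(x)}.
$$
\end{lemma}

\begin{proof}
For $u\in D$ and $x\in\R$ put
$$
\bar a(u)=\big(\sqrt h\,|\eta(u)|\big)\wedge c,\qquad
k_u(x)=(x\wedge u+2u)1_{\{x>0\}},\qquad
U(x)=\int_0^c\frac{k_u(x)}{\bar a^2(u)}\,du.
$$
Since $\int_0^cu\,\bar a^{-2}(u)\,du\le Q/h$, we have $0\le U\le3Q/h$. Let $\psi=\log(c^2/\bar a^2)\ge0$ on $D$ and $\psi=0$ elsewhere.

Fix $x\in D$. The next state is $X'=\tilde x+a\zeta$, where $\tilde x=x+hb(x)$, $a=\sqrt h\,|\eta(x)|$ and $\zeta$ is standard normal. Our assumptions give $Bh<1$, so $\tilde x>0$. Also $k_u(\tilde x)-k_u(x)\le Bhu$, whence
\begin{equation}\label{eq:drift}
U(\tilde x)-U(x)\le BQ.
\end{equation}

For $0\le s<\tilde x$, the difference $k_u(\tilde x)-\frac12k_u(\tilde x+s)-\frac12k_u(\tilde x-s)$ equals $\frac12(s-|u-\tilde x|)^+$. For $s\ge\tilde x$ it is at least $u/2$. So it is always nonnegative, and it is at least $\frac12(a\wedge u)$ when $s\ge|u-\tilde x|+a$. Let $\gamma$ be the standard normal density and $z_u=(u-\tilde x)/a$. Using $P[|\zeta|\ge|z|+1]\ge2\gamma(|z|+2)=2e^{-2|z|-2}\gamma(z)$, we obtain
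\begin{equation}\label{eq:gain}
U(\tilde x)-E[U(X')]\ge\Gamma:=\int_0^c(a\wedge u)\,e^{-2|z_u|-2}\gamma(z_u)\,\frac{du}{\bar a^2(u)}.
\end{equation}

On $\{X'\in D\}$ apply the inequality $\log\rho\le\lambda\rho-1-\log\lambda$ with
$$
\rho=\frac{\bar a^2(x)}{\bar a^2(X')},\qquad\lambda=e^5\,e^{-2|\zeta|-2}\Big(1\wedge\frac{X'}a\Big).
$$
This gives
$$
\psi(X')-\psi(x)\le\lambda\rho-6+(2|\zeta|+2)+\log^+(a/X').
$$
The density of $X'$ at $u$ is $\gamma(z_u)/a\le1/a$, and $\bar a(x)\le a$. Hence $E[\lambda\rho;X'\in D]\le e^5\Gamma$ and $E[\log^+(a/X');X'\in D]\le1$. Moreover $E[2|\zeta|+2]\le4$, and $\psi(X')\le\psi(x)$ on $\{X'\notin D\}$. Altogether,
\begin{equation}\label{eq:psi}
E[\psi(X')]-\psi(x)\le e^5\Gamma-1+6P[X'\notin D].
\end{equation}

By \eqref{eq:drift}--\eqref{eq:psi}, the finite nonnegative function $V=\psi+6\cdot1_D+e^5U$ satisfies
$$
E[V(X')]-V(x)\le-1+e^5BQ\le-\tfrac12,\quad x\in D.
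$$
Therefore $E[N_{0,c}]\le2V(x)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euler}]
By Lemma~\ref{lem:red} and symmetry, it suffices to verify \eqref{eq:red} at an accessible boundary $l=0$. Take $c<y$ so small that Lemma~\ref{lem:euler} applies for all small $h$. Let $0<x<c$ and $\nu=\inf\{k:X_k\le x\}$. We first show that
\begin{equation}\label{eq:entry}
P\big[H_x(X^h)\le T\text{ and }(X_\nu<x/2\text{ or }|\eta(X_\nu)|<h^2)\big]\to0.
\end{equation}
The part with $X_\nu<x/2$ tends to zero by tightness of the paths. For $x'\in(y,r)$ we have
$$
\limsup_{h\to0}P[H_{x'}(X^h)\le H_x(X^h)\le T]\le P_y[H_{x'}(Y)\le H_x(Y)\le T],
$$
and the right-hand side tends to zero as $x'\nearrow r$. So we may restrict attention to the event that $X_0,\dots,X_\nu$ lie in $K=[x/2,x']$.

The set $A_h=\{u\in K:|\eta(u)|<h^2\}$ has Lebesgue measure at most $h^4\int_K\eta^{-2}$, and it does not contain $y$ for small $h$. From a point of $K\setminus A_h$ the transition density is at most $h^{-5/2}$. Hence the probability of a transition from $K\setminus A_h$ to $A_h$ within $\lceil T/h\rceil$ steps is $O(h^{1/2})$. This proves \eqref{eq:entry}.

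The paths that visit $x$ and afterwards $c$ by time $T+\eps$ form a closed set. Its probability under $X^h$ therefore has upper limit at most $P_x[H_c(Y)<\infty]$. Outside this set, the event in \eqref{eq:red} forces the chain to stay in $(0,c)$ for at least $(\eps-h)/h$ steps from $\nu$ on. We apply Lemma~\ref{lem:euler} at $X_\nu$. Outside the event in \eqref{eq:entry}, its logarithmic term is at most $2h\log^+(c^2h^{-5})$, which tends to zero. By Markov's inequality, the upper limit in \eqref{eq:red} is at most
$$
P_x[H_c(Y)<\infty]+\frac{6e^5}\eps\int_0^cu\,\eta^{-2}(u)\,du.
$$
The first term tends to zero as $x\to0$, because $0$ is accessible and absorbing. Finally let $c\to0$.
\end{proof}

We can now answer the question left open in \cite[Section~2]{CK}.

\begin{corollary}\label{cor:ck}
Let $dY_t=\mu Y_t\,dt+\sigma Y_t^p\,dW_t$ with $\mu\in\R$, $\sigma>0$, $p\in[\frac12,1)$ and $Y_0>0$. Then the Euler--Maruyama scheme satisfies $(H_0(X^h),X^h)\wto(H_0(Y),Y)$.
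\end{corollary}

\begin{proof}
The linearly interpolated scheme, frozen at its first nonpositive grid value, converges weakly to $Y$; see \cite[Theorem~1.1]{AKL} and \cite[Proposition~3.2]{CK}. Its positive part is $X^h$ and has the same hitting time of zero. The boundary $\infty$ is inaccessible and $u^{1-2p}$ is integrable near $0$, so Theorem~\ref{th:euler} applies.
\end{proof}

\end{document}
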